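\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}

\title{Connectivity greater than $k/2$ in $k$-contraction-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-chromatic graph is $k$-contraction-critical if all of its proper minors are $(k-1)$-colorable. We prove that for $k\ge 7$ every such graph is $(\lceil k/2\rceil+2)$-connected. This improves the bound $\lceil k/8\rceil$ of Kawarabayashi and Yu, as well as a reported bound of $\lceil k/6\rceil$. For small $k$ we obtain $8$-connectivity for $k\ge10$, $9$-connectivity for $k\ge12$, and $10$-connectivity for $k\ge14$, where Lafferty, Liu, Rolek and Yu needed $k\ge 17$, $29$ and $41$. The proof uses Kempe chains and the matroid union theorem in place of edge density.
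\end{abstract}

\maketitle

\section{Introduction}

Hadwiger~\cite{H43} conjectured in 1943 that a graph of chromatic number $k$ must have $K_k$ as a minor. This is true for $k\le 6$, the last of these cases being due to Robertson, Seymour and Thomas~\cite{RST93}. In 2026, Norin and Steiner~\cite{NS26} proved the conjecture up to a constant factor, and a preprint of OpenAI~\cite{O26} gave counterexamples of arbitrarily large order. It is therefore natural to ask what the minimal counterexamples look like.

We call $G$ {\em $k$-contraction-critical} if $\chi(G)=k$ and every proper minor of $G$ has a $(k-1)$-coloring. The noncomplete graphs of this kind are the minor-minimal counterexamples to Hadwiger's conjecture. Write $h(k)$ for the least connectivity of a noncomplete $k$-contraction-critical graph, with $h(k)=\infty$ if there is none. Dirac~\cite{D60} showed that $h(k)\ge5$ when $k\ge5$, and Mader went two steps further.

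\begin{theorem}[Mader~\cite{M68}]\label{thm:seven}
We have $h(6)\ge6$, and $h(k)\ge7$ for every $k\ge7$.
\end{theorem}

The first linear bound, $h(k)\ge\lceil 2k/27\rceil$, is due to Kawarabayashi~\cite{K07}. Kawarabayashi and Yu~\cite{KY26} recently proved $h(k)\ge\lceil k/8\rceil$, repairing a gap in their earlier argument for $\lceil k/9\rceil$ and confirming a bound stated in~\cite{LRY19}. Rolek~\cite{R18} reports a bound of $\lceil k/6\rceil$ by Chen, Hu and Song. The expected answer is larger.

\begin{conjecture}[see~\cite{LLRY}]\label{conj}
For every $k$, we have $h(k)\ge k$.
\end{conjecture}

For small $k$, the closest earlier work is the following.

\begin{theorem}[Lafferty, Liu, Rolek and Yu~\cite{LLRY}]\label{thm:LLRY}
We have $h(k)\ge8$ for $k\ge17$, $h(k)\ge9$ for $k\ge29$, and $h(k)\ge10$ for $k\ge41$.
\end{theorem}

For $8$-connectivity, the threshold $15$ was announced in~\cite{LRY19}, and it is noted in~\cite{LLRY} that a certain statement on rooted $K_5$ minors would give $11$. The proofs in~\cite{K07,KY26,LLRY} use edge density to find linkages, in the manner of Thomas and Wollan~\cite{TW05}. The authors of~\cite{LLRY} judged $h(k)\ge\lceil k/2\rceil$ to be out of reach of that approach.

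Our main result passes $k/2$ and improves all of the bounds just mentioned for $k \ge 10$.

\begin{theorem}\label{thm:main}
For $k\ge7$, every $k$-contraction-critical graph $G$ is $(\lceil k/2\rceil+2)$-connected. Moreover, $G$ is
\begin{itemize}
\item $8$-connected when $k\ge10$;
\item $9$-connected when $k\ge12$;
\item $10$-connected when $k\ge14$.
\end{itemize}
\end{theorem}

We use two known results on separating sets that contain a large independent set.

\begin{theorem}[Mader~\cite{M68}]\label{thm:mader}
A $k$-contraction-critical graph $G$ has no separating set $S$ with $|S|\le k-1$ and $\alpha(G[S])\ge|S|-3$.
\end{theorem}

\begin{theorem}[Lafferty, Liu, Rolek and Yu~\cite{LLRY}]\label{thm:exp}
For $t\ge3$, a $k$-contraction-critical graph $G$ has no separating set $S$ with $|S|+2^{t-1}-t\le k$ and $\alpha(G[S])\ge|S|-t$.
\end{theorem}

Theorem~\ref{thm:exp} is needed only with $t=4$, and only for the two values $k=12$ and $k=14$. The heart of the paper is a result of the same type that assumes nothing about $\alpha(G[S])$.

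\begin{theorem}\label{thm:sep}
Let $k\ge7$, and let $S$ be a separating set of a $k$-contraction-critical graph $G$. Then $2|S|\ge k+4$. If $G[S]$ is not bipartite, then $2|S|\ge k+5$.
\end{theorem}

The overall plan is Mader's, in the form presented in~\cite{LLRY}. One colors one side of $S$, contracts connected subgraphs found through Kempe chains, colors the resulting minor, and recolors the first side to match. In~\cite{LLRY} a color is reserved for every set of classes that might have to be merged, which explains the term $2^{t-1}$. Two ingredients bring the cost down to two colors per vertex of $S$. The first is an extremal choice of coloring, under which classes that can be merged in pairs can also be merged all at once. The second, Lemma~\ref{lem:contract}, turns a bipartite system of two-colored paths into a rooted minor.

The passage from such path systems to rooted minors was studied by K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR15} and by Kriesell and Mohr~\cite{KM}. In the terminology of~\cite{KPR15}, Lemma~\ref{lem:contract} essentially says that bipartite graphs are contractible. We have an unconfirmed recollection of a matroid union proof of that statement, for which we cannot give a reference. We therefore claim no priority for the lemma or for the idea of its proof, and we prove it in full.

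Section~\ref{sec:main} derives Theorems~\ref{thm:sep} and~\ref{thm:main} from two lemmas whose proofs are deferred. The first is proved in Section~\ref{sec:merge}. Section~\ref{sec:contract} contains Lemma~\ref{lem:contract}, which is used in Section~\ref{sec:join} to prove the second. Section~\ref{sec:remarks} closes with a corollary and a question.

\section{Proof of Theorem~\ref{thm:sep} and Theorem~\ref{thm:main} (with deferred proofs)}\label{sec:main}

Graphs are finite and colorings are proper. An $r$-coloring takes its colors from $[r]=\{1,\dots,r\}$. Two disjoint subgraphs or vertex sets are {\em adjacent} if some edge joins them.

Let $\phi$ be an $r$-coloring of a graph $F$. For $\Gamma\subseteq[r]$, let $F_\Gamma$ be the subgraph induced by the vertices whose color under $\phi$ lies in $\Gamma$. Interchanging two colors of $\Gamma$ on one component of $F_\Gamma$ produces another $r$-coloring. For $S\subseteq V(F)$, the {\em trace} of $\phi$ on $S$ is the partition of $S$ into its nonempty intersections with the color classes.

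\begin{definition}\label{def:frame}
An {\em $r$-frame} of $(F,S)$ consists of an $r$-coloring $\phi$ of $F$, with trace $\{V_1,\dots,V_p\}$ on $S$, and pairwise disjoint sets $\Gamma_1,\dots,\Gamma_p\subseteq[r]$ such that each $V_i$ is contained in a single component of $F_{\Gamma_i}$. The sets $V_i$ are its {\em parts}, and its {\em weight} is $p+\sum_{i=1}^p|\Gamma_i|$. A frame is {\em reduced} if no $r$-frame of $(F,S)$ of the same or smaller weight has fewer parts.
\end{definition}

Given a frame, we write $a_i$ for the color of $V_i$, so $a_i\in\Gamma_i$. A color is {\em free} if it lies in no $\Gamma_i$. A part $V_i$ is {\em thin} if $|\Gamma_i|=1$. In that case $F_{\Gamma_i}$ has no edges, so $V_i$ is a single vertex, which we also call thin. Two distinct parts $V_i,V_j$ are {\em tied} if they lie in the same component of $F_{\Gamma_i\cup\Gamma_j}$.

Frames of small weight come from the standard Kempe chain argument.

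\begin{lemma}\label{lem:exist}
Let $F$ be $r$-colorable, let $S\subseteq V(F)$ with $|S|\le r$, and let $p$ be the largest number of colors that an $r$-coloring of $F$ uses on $S$. Then $(F,S)$ has an $r$-frame of weight at most $|S|+p$.
\end{lemma}

\begin{proof}
Take an $r$-coloring with trace $\{V_1,\dots,V_p\}$, and let $a_i$ be the color of $V_i$. Suppose that $\ell$ of these sets have at least two vertices. Since $p+\ell\le|S|\le r$, we can assign to these $\ell$ sets distinct colors $f_i$ that do not appear on $S$. Put $\Gamma_i=\{a_i,f_i\}$ if $|V_i|\ge2$, and $\Gamma_i=\{a_i\}$ otherwise. If $V_i$ met two components of $F_{\Gamma_i}$, then interchanging $a_i$ and $f_i$ on one of them would put $p+1$ colors on $S$. So we have a frame, and its weight is $2p+\ell\le|S|+p$.
\end{proof}

The two deferred lemmas complement each other. In a reduced frame, parts that are not tied can be given a common color, and parts that are tied can be made adjacent in a minor.

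\begin{lemma}\label{lem:merge}
Consider a reduced $r$-frame of $(F,S)$ with parts $V_1,\dots,V_p$ and $q$ free colors. Let $\cJ$ be a partition of $[p]$ in which the indices of any two tied parts lie in different members, and in which at most $q$ members have size at least $3$. Then $F$ has an $r$-coloring whose trace on $S$ is $\{\bigcup_{i\in J}V_i: J\in\cJ\}$.
\end{lemma}

\begin{lemma}\label{lem:join}
Consider a reduced $r$-frame of $(F,S)$ with parts $V_1,\dots,V_p$, $q$ free colors and $n$ thin vertices. Suppose that $X$ and $Y$ are disjoint, possibly empty, cliques of $F$ consisting of thin vertices, and that $n-|X|-|Y|\le q$. Then $F$ has pairwise disjoint connected subgraphs $D_1,\dots,D_p$ such that $V_i\subseteq V(D_i)$ for all $i$, and $D_i$ is adjacent to $D_j$ whenever $V_i$ and $V_j$ are tied.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $s=|S|$ and $r=k-1$. Put $\beta=2$ if $G[S]$ is bipartite, and $\beta=3$ otherwise. Suppose for a contradiction that
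\begin{equation}\label{eq:assume}
2s\le k+1+\beta=r+2+\beta.
\end{equation}
As $k\ge7$, this gives $s\le r$. By Theorem~\ref{thm:mader}, $S$ is not independent, so $\chi(G[S])\ge\beta$.

Write $G$ as the union of two induced subgraphs $F$ and $F'$ with $V(F)\cap V(F')=S$, each having a vertex outside $S$. Both are $r$-colorable. If an $r$-coloring of $F$ and an $r$-coloring of $F'$ had the same trace on $S$, then after permuting colors they would combine to an $r$-coloring of $G$. Hence
\begin{equation}\label{eq:trace}
\text{no partition of $S$ is the trace of both an $r$-coloring of $F$ and an $r$-coloring of $F'$.}
\end{equation}

Applying \eqref{eq:trace} to the partition into singletons, we may assume that every $r$-coloring of $F$ uses at most $s-1$ colors on $S$. By Lemma~\ref{lem:exist}, $(F,S)$ has an $r$-frame of weight at most $2s-1$. Among all such frames choose one with the fewest parts; it is reduced. Let $V_1,\dots,V_p$ be its parts, $w$ its weight, $q$ its number of free colors and $n$ its number of thin vertices. Since $p\le s-1$, some part is not thin, so $n\le p-1$. By \eqref{eq:assume},
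\begin{equation}\label{eq:free}
q=r+p-w\ge r+p-2s+1\ge p-1-\beta.
\end{equation}

We claim that there are cliques $X,Y$ as required in Lemma~\ref{lem:join}. If $n\le2$, let $X$ and $Y$ cover the thin vertices, with at most one vertex each. So let $n\ge3$. If $\beta=2$ or $n\le p-2$, then $n-2\le q$ by \eqref{eq:free}, and we let $X$ and $Y$ consist of one thin vertex each. It remains to consider $\beta=3$ and $n=p-1$. The vertices of $S$ that are not thin then form a single part, which is independent. As $G[S]$ is not bipartite, two thin vertices are adjacent. Let $X$ consist of these two, and let $Y$ consist of a third thin vertex. Then $n-|X|-|Y|=p-4\le q$, which proves the claim.

Let $D_1,\dots,D_p$ be given by Lemma~\ref{lem:join}. They are disjoint and the parts cover $S$, so $V(D_i)\cap S=V_i$. In $G$, contract each $D_i$ to a vertex $d_i$ and delete the other vertices of $F$. The resulting minor has $|V(F')|-s+p<|V(G)|$ vertices, so it has an $r$-coloring. Each $V_i$ is independent, so giving the color of $d_i$ to all of $V_i$ yields an $r$-coloring of $F'$. Its trace on $S$ is $\{\bigcup_{i\in J}V_i:J\in\cJ\}$ for some partition $\cJ$ of $[p]$. If $V_i$ and $V_j$ are tied, then $d_i$ and $d_j$ are adjacent, so $i$ and $j$ lie in different members of $\cJ$.

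Let $m$ be the number of members of $\cJ$ of size at least $3$. Since $|\cJ|\ge\chi(G[S])\ge\beta$, we have $p\ge\beta+2m$. If $m\ge1$, then \eqref{eq:free} gives $q\ge2m-1\ge m$. So $m\le q$ in every case. By Lemma~\ref{lem:merge}, $F$ has an $r$-coloring with the same trace, contrary to \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $K_k$ is $(k-1)$-connected and satisfies all of the statements. So let $G$ be noncomplete, and let $S$ be a smallest separating set. Theorem~\ref{thm:sep} gives $|S|\ge\lceil k/2\rceil+2$. This proves the first statement, and proves the other three for $k\ge11$, $k\ge13$ and $k\ge15$, respectively.

It remains to exclude $(k,|S|)\in\{(10,7),(12,8),(14,9)\}$. In each case $2|S|=k+4$, so $G[S]$ is bipartite by Theorem~\ref{thm:sep}, and $\alpha(G[S])\ge\lceil|S|/2\rceil$. In the first case $\alpha(G[S])\ge|S|-3$, contrary to Theorem~\ref{thm:mader}. In the other two, $\alpha(G[S])\ge|S|-4$ and $|S|+4\le k$, contrary to Theorem~\ref{thm:exp} with $t=4$.
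\end{proof}

\section{Merging parts that are not tied: a proof of Lemma~\ref{lem:merge}}\label{sec:merge}

Fix a reduced $r$-frame of $(F,S)$, with coloring $\phi$ and the notation of Section~\ref{sec:main}. Subgraphs of the form $F_\Gamma$ always refer to $\phi$. The assumption that the frame is reduced is used only through the next lemma.

\begin{lemma}\label{lem:reduced}
Let $i\ne j$, and let $\Pi$ consist of $\Gamma_i\cup\Gamma_j$ and at most one free color. If $V_i$ and $V_j$ lie in the same component of $F_\Pi$, then no coloring of $F_\Pi$ with colors from $\Pi$ is constant on $V_i\cup V_j$.
\end{lemma}

\begin{proof}
Suppose there is such a coloring. Use it on $F_\Pi$, and use $\phi$ elsewhere. The result is an $r$-coloring of $F$ whose trace is obtained from that of $\phi$ by merging $V_i$ and $V_j$. The set of vertices with colors in $\Pi$ is unchanged, and so is the set of vertices with colors in $\Gamma_l$, for each $l\notin\{i,j\}$. Assigning $\Pi$ to the part $V_i\cup V_j$ therefore gives a frame with $p-1$ parts. As $|\Pi|\le|\Gamma_i|+|\Gamma_j|+1$, the weight has not increased. This is impossible, since the original frame is reduced.
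\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Assign distinct free colors $f_J$ to the members $J\in\cJ$ of size at least $3$. For $J\in\cJ$, let $\Pi_J$ consist of $\bigcup_{i\in J}\Gamma_i$, together with $f_J$ if $|J|\ge3$. The sets $\Pi_J$ are pairwise disjoint. So it suffices to recolor each $F_{\Pi_J}$ separately, with colors from $\Pi_J$, so that $\bigcup_{i\in J}V_i$ becomes monochromatic. There is nothing to do if $|J|=1$.

Let $i,j\in J$ be distinct. As $V_i$ and $V_j$ are not tied, interchanging $a_i$ and $a_j$ on the component of $F_{\Gamma_i\cup\Gamma_j}$ that contains $V_j$ makes $V_i\cup V_j$ monochromatic. This settles the case $|J|=2$.

Now let $|J|\ge3$, and write $f=f_J$. The interchange just described, together with Lemma~\ref{lem:reduced}, shows that for all distinct $i,j\in J$ the parts $V_i$ and $V_j$ lie in different components of $F_{\Gamma_i\cup\Gamma_j\cup\{f\}}$. For $i\in J$, let $K_i$ be the component of $F_{\Gamma_i\cup\{f\}}$ that contains $V_i$. It follows that the subgraphs $K_i$ are pairwise disjoint and pairwise nonadjacent.

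Starting from $\phi$, interchange $a_i$ and $f$ on $K_i$ for every $i\in J$. Edges inside $K_i$ remain properly colored. If an edge has exactly one end in $K_i$, then that end still has a color in $\Gamma_i\cup\{f\}$. The other end lies in no $K_j$, so it keeps its color, and that color is outside $\Gamma_i\cup\{f\}$ because $K_i$ is a component. Hence the new coloring is proper, and it gives color $f$ to all of $\bigcup_{i\in J}V_i$.
\end{proof}

\section{Rooted minors from two-colored paths}\label{sec:contract}

We need the matroid union theorem of Nash-Williams and Edmonds; see~\cite[Chapter 42]{S03}.

\begin{theorem}\label{thm:union}
Let $(\rho_a)_{a\in\cA}$ be the rank functions of finitely many matroids on a finite set $Z$. The maximum of $\sum_{a}|I_a|$, over pairwise disjoint sets $I_a\subseteq Z$ with $I_a$ independent in the $a$th matroid, equals
\[
\min_{Z'\subseteq Z}\Big(|Z-Z'|+\sum_{a\in\cA}\rho_a(Z')\Big).
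\]
\end{theorem}

In the next lemma, the vertices of $R$ are called {\em roots}, and the elements of $\cA\cup\cB$ are called {\em labels}. Each label $x$ belongs to a root $\omega(x)$, and a root may have one label of each kind.

\begin{lemma}\label{lem:contract}
Let $H$ be a graph, let $R\subseteq V(H)$, and let $\cA,\cB$ be disjoint finite sets. Let $\omega:\cA\cup\cB\to R$ be injective on $\cA$ and injective on $\cB$, and let $\psi:V(H)-R\to\cA\cup\cB$ be any map. Put $T_x=\psi^{-1}(x)\cup\{\omega(x)\}$ for each label $x$. Let $L\subseteq\cA\times\cB$, and suppose that for every $(a,b)\in L$ the roots $\omega(a)$ and $\omega(b)$ are distinct and are joined by a path $P_{ab}$ in $H[T_a\cup T_b]$.

Then $H$ has pairwise disjoint connected subgraphs $(H_z)_{z\in R}$ such that $z\in V(H_z)$ for all $z$, and $H_{\omega(a)}$ is adjacent to $H_{\omega(b)}$ for all $(a,b)\in L$.
\end{lemma}

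\begin{proof}
We use induction on $|V(H)-R|$. If $V(H)=R$, then each $P_{ab}$ is an edge and we are done. Otherwise it suffices to find a minor of $H$, obtained without deleting or identifying roots, that has fewer nonroots and satisfies the hypotheses for the same $\omega$ and $L$.

Suppose first that some edge $uv$ has both ends in one set $T_x$. We may assume that $v\notin R$. Contract $v$ into $u$. If $P_{ab}$ contains $v$, then $x\in\{a,b\}$, so $u\in T_a\cup T_b$ and $P_{ab}$ becomes a walk in $T_a\cup T_b$. The other paths are unaffected, so induction applies. Hence we may assume that every $T_x$ is independent. Then each $P_{ab}$ alternates between the disjoint sets $T_a$ and $T_b$.

Let $N_\cA=\psi^{-1}(\cA)$ and $N_\cB=\psi^{-1}(\cB)$. The statement is symmetric in $\cA$ and $\cB$, so we may assume that $|N_\cB|\ge|N_\cA|$. In particular, $N_\cB\ne\emptyset$.

For each $a\in\cA$ we define a multigraph $M_a$ with vertex set $T_a$ and edge set $N_\cB$. Let $v\in N_\cB$ and $b=\psi(v)$. If $(a,b)\in L$ and $v$ lies on $P_{ab}$, then $v$ has two neighbors on $P_{ab}$, both in $T_a$, and these are the ends of $v$ in $M_a$. Otherwise $v$ is a loop at $\omega(a)$. Let $\rho_a$ be the rank function of the cycle matroid of $M_a$. Then
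\[
\sum_{a\in\cA}\rho_a(N_\cB)\le\sum_{a\in\cA}(|T_a|-1)=|N_\cA|\le|N_\cB|.
\]
So we can choose an inclusion-minimal nonempty set $Z\subseteq N_\cB$ with $\sum_a\rho_a(Z)\le|Z|$. Every proper subset $Z'$ of $Z$, including the empty set, satisfies $\sum_a\rho_a(Z')\ge|Z'|$, and therefore
\[
|Z-Z'|+\sum_{a\in\cA}\rho_a(Z')\ge|Z|\ge\sum_{a\in\cA}\rho_a(Z).
\]
Thus the minimum in Theorem~\ref{thm:union} is attained at $Z'=Z$. It follows that there are pairwise disjoint sets $I_a\subseteq Z$ such that $(T_a,I_a)$ is a forest in $M_a$ and $|I_a|=\rho_a(Z)$. Consequently,
\begin{equation}\label{eq:span}
\text{for all $a\in\cA$ and $v\in Z$, the ends of $v$ in $M_a$ lie in one component of $(T_a,I_a)$.}
\end{equation}

For each $a\in\cA$ and each component $K$ of $(T_a,I_a)$, regard $V(K)\cup E(K)$ as a set of vertices of $H$. It induces a connected subgraph and contains no root other than possibly $\omega(a)$. These sets are pairwise disjoint, because $\omega$ is injective on $\cA$ and the sets $I_a$ are disjoint subsets of $N_\cB$. Contract each of them to a single vertex. The new vertex is the root $\omega(a)$ if $K$ contains $\omega(a)$, and is a nonroot with label $a$ otherwise. Finally, delete the vertices of $Z-\bigcup_aI_a$. Since $Z\neq\emptyset$, the resulting minor $H'$ has fewer nonroots than $H$. Let $T'_x$ be the set corresponding to $T_x$ in $H'$.

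Let $(a,b)\in L$. Every vertex of $P_{ab}$ in $T_a$ has its image in $T'_a$, and every vertex of $P_{ab}$ in $T_b-Z$ has its image in $T'_b$. If $v\in Z$ lies on $P_{ab}$, then by \eqref{eq:span} its two neighbors on $P_{ab}$ have the same image. Omitting the vertices of $Z$ from $P_{ab}$ thus leaves a walk from $\omega(a)$ to $\omega(b)$ in $H'[T'_a\cup T'_b]$. So $H'$ satisfies the hypotheses, and induction completes the proof.
\end{proof}

\section{Joining tied parts: a proof of Lemma~\ref{lem:join}}\label{sec:join}

Fix a reduced $r$-frame of $(F,S)$ with coloring $\phi$, and let $X,Y$ be as in Lemma~\ref{lem:join}. For each $i$ with $V_i\not\subseteq X$ we choose a color $b_i$ as follows:
\begin{itemize}
\item if $V_i$ is not thin, then $b_i$ is any color of $\Gamma_i-\{a_i\}$;
\item if $V_i\subseteq Y$, then $b_i=a_i$;
\item the remaining thin parts receive distinct free colors $b_i$.
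\end{itemize}
There are enough free colors because $n-|X|-|Y|\le q$. Put $\Gamma_i^+=\Gamma_i\cup\{b_i\}$ if $b_i$ is defined, and $\Gamma_i^+=\Gamma_i$ otherwise. The sets $\Gamma_i^+$ are pairwise disjoint. Let $C_i$ be the component of $F_{\Gamma_i^+}$ that contains $V_i$, so that $C_1,\dots,C_p$ are pairwise disjoint as well. Define
\[
\cA=\{a_i: V_i\not\subseteq Y\}\qquad\text{and}\qquad\cB=\{b_i:V_i\not\subseteq X\}.
\]
These two sets are disjoint, since $a_i=b_i$ only when $V_i\subseteq Y$.

Consider two parts that are tied but not adjacent. As $X$ and $Y$ are cliques, the two parts are not both in $X$ and not both in $Y$. So we can name them $V_i$ and $V_j$ in such a way that $a_i\in\cA$ and $b_j\in\cB$ is defined. Let $L$ consist of one such pair $(a_i,b_j)$ for every two tied, nonadjacent parts.

We claim that for each $(a_i,b_j)\in L$ there is a path from $C_i$ to $C_j$ whose internal vertices lie outside $C_1\cup\dots\cup C_p$ and have color $a_i$ or $b_j$ under $\phi$.

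To see this, let $\phi'$ be obtained from $\phi$ by interchanging $a_j$ and $b_j$ on $C_j$, with $\phi'=\phi$ if $a_j=b_j$. Under $\phi'$, the part $V_i$ has color $a_i$ and the part $V_j$ has color $b_j$. Let $Q$ be the subgraph induced by the vertices that have one of these two colors under $\phi'$.

Suppose that no component of $Q$ meets both $V_i$ and $V_j$. Interchange $a_i$ and $b_j$ on all components of $Q$ that meet $V_i$. Then all of $V_i\cup V_j$ has color $b_j$. Both steps only interchanged colors within $\Pi=\Gamma_i\cup\Gamma_j^+$, a set consisting of $\Gamma_i\cup\Gamma_j$ and at most one free color. Since $V_i$ and $V_j$ are tied, they lie in the same component of $F_\Pi$. This contradicts Lemma~\ref{lem:reduced}.

So $Q$ contains a path from $V_i$ to $V_j$. Take a subpath from $C_i$ to $C_j$ with no internal vertex in $C_i\cup C_j$. The colorings $\phi$ and $\phi'$ agree outside $C_j$, so its internal vertices have color $a_i$ or $b_j$ under $\phi$. In particular, they lie in no $C_l$ with $l\notin\{i,j\}$. This proves the claim.

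Let $H$ be obtained from $F$ by contracting each $C_i$ to a vertex $z_i$, and deleting every other vertex whose color is not in $\cA\cup\cB$. Let $R=\{z_1,\dots,z_p\}$, and let $\psi$ be the restriction of $\phi$ to $V(H)-R$. Put $\omega(a_i)=z_i$ whenever $V_i\not\subseteq Y$, and $\omega(b_i)=z_i$ whenever $V_i\not\subseteq X$. By the claim, Lemma~\ref{lem:contract} applies and gives subgraphs $H_{z_1},\dots,H_{z_p}$. Let $D_i$ be the subgraph of $F$ induced by $V(C_i)\cup(V(H_{z_i})-\{z_i\})$.

The subgraphs $D_i$ are pairwise disjoint and connected, and $V_i\subseteq V(D_i)$. Let $V_i$ and $V_j$ be tied. If they are adjacent, then so are $D_i$ and $D_j$. Otherwise they contribute a pair to $L$, and $D_i$ and $D_j$ are adjacent by Lemma~\ref{lem:contract}. This proves Lemma~\ref{lem:join}. \hfill$\square$

\section{Concluding Remarks}\label{sec:remarks}

The three lemmas of Section~\ref{sec:main} do not involve contraction-criticality. At the price of a few more colors, they show that any colorable graph can be replaced, as seen from a small boundary, by one of its minors.

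\begin{corollary}\label{cor:replace}
Let $F$ be $r$-colorable, and let $S\subseteq V(F)$ with $r\ge2|S|$. Then there are pairwise disjoint connected subgraphs $D_1,\dots,D_p$ of $F$ that partition $S$ into independent sets and have the following property. If a map $S\to[r]$ is constant on each $V(D_i)\cap S$, and takes different values on $V(D_i)\cap S$ and $V(D_j)\cap S$ whenever $D_i$ and $D_j$ are adjacent, then it extends to an $r$-coloring of $F$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:exist}, there is a reduced frame of weight at most $2|S|\le r$. If it has $p$ parts, then it has at least $p$ free colors. Apply Lemma~\ref{lem:join} with $X=Y=\emptyset$. For a map as in the statement, Lemma~\ref{lem:merge} gives an $r$-coloring of $F$ that induces the same partition of $S$, and a permutation of the colors makes the two agree.
\end{proof}

Conjecture~\ref{conj} remains open, already for $k=8$. The factor $2$ in our bound comes from the weight of a frame and from Lemma~\ref{lem:contract}. When almost all parts are thin and pairwise tied, almost every vertex of $S$ needs a label of each kind.

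\begin{question}
Is there a constant $c<2$ such that Corollary~\ref{cor:replace} holds whenever $r\ge c|S|$ and $|S|$ is sufficiently large?
\end{question}

A positive answer would give $h(k)>(k-1)/c$ for large $k$, by the contraction argument of Section~\ref{sec:main}.

\begin{thebibliography}{99}

\bibitem{D60} G.~A. Dirac, Trennende Knotenpunktmengen und Reduzibilit\"at abstrakter Graphen mit Anwendung auf das Vierfarbenproblem, {\em J. Reine Angew. Math.} 204 (1960), 116--131.

\bibitem{H43} H. Hadwiger, \"Uber eine Klassifikation der Streckenkomplexe, {\em Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

\bibitem{K07} K. Kawarabayashi, On the connectivity of minimum and minimal counterexamples to Hadwiger's Conjecture, {\em J. Combin. Theory Ser. B} 97 (2007), 144--150.

\bibitem{KY26} K. Kawarabayashi and G. Yu, Connectivities for $k$-knitted graphs and for minimal counterexamples to Hadwiger's Conjecture, arXiv:2606.01586 (2026). Corrects the version in {\em J. Combin. Theory Ser. B} 103 (2013).

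\bibitem{KM} M. Kriesell and S. Mohr, Kempe chains and rooted minors, arXiv:1911.09998.

\bibitem{KPR15} A. K\"undgen, M.~J. Pelsmajer and R. Ramamurthi, Finding minors in graphs with a given path structure, {\em J. Graph Theory} 79 (2015), 30--47.

\bibitem{LLRY} M. Lafferty, R. Liu, M. Rolek and G. Yu, Connectivity of contraction-critical graphs, arXiv:2509.07144 (2025).

\bibitem{LRY19} R. Liu, M. Rolek and G. Yu, Minimum degree condition for a graph to be knitted, arXiv:1811.07482.

\bibitem{M68} W. Mader, \"Uber trennende Eckenmengen in homomorphiekritischen Graphen, {\em Math. Ann.} 175 (1968), 243--252.

\bibitem{NS26} S. Norin and R. Steiner, A proof of the Linear Hadwiger Conjecture, arXiv:2610.05291 (2026).

\bibitem{O26} OpenAI, A counterexample to Hadwiger's conjecture, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{RST93} N. Robertson, P. Seymour and R. Thomas, Hadwiger's conjecture for $K_6$-free graphs, {\em Combinatorica} 13 (1993), 279--361.

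\bibitem{R18} M. Rolek, Graphs with no $K_9^=$ minor are $10$-colorable, arXiv:1809.05975.

\bibitem{S03} A. Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{TW05} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, {\em European J. Combin.} 26 (2005), 309--324.

\end{thebibliography}

\end{document}
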